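\documentclass[10pt,twoside,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\At}{\tilde{A}}
\newcommand{\Gt}{\tilde{\Gamma}}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[$M$-functions and bordered resolvents]{The abstract Titchmarsh--Weyl $M$-function and the singularities of the bordered resolvent: an exact criterion}
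\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown, Hinchcliffe, Marletta, Naboko and Wood showed that, at isolated spectral points, analyticity of the $M$-function of an adjoint pair passes to the resolvent bordered by projections onto the detectable subspaces. For every prescribed spectrum and every prescribed $M$-function we determine exactly the points at which this implication is valid. If one boundary space is finite-dimensional, the condition is that $M$ continue meromorphically across the whole connected component of the extended spectrum containing the point. In general it is an inequality for the Hankel form of $M$. We also characterize the pairs consisting of the spectrum and the $M$-function of a simple boundary triple. Two examples are given.
\end{abstract}

\maketitle
\noindent{\bf AMS(MOS) Subject Classifications: 47A10, 47A48, 47A56, 47B35}

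\section{Introduction}
The spectrum of a selfadjoint Schr\"odinger operator on a half line is the set of points at which its Titchmarsh--Weyl function fails to be analytic. There are similar results for Dirichlet-to-Neumann maps of selfadjoint elliptic problems \cite{BR}. The abstract reason is that the Weyl function of a completely non-selfadjoint symmetric operator determines it up to unitary equivalence \cite{LT}.

For an extension $A_B$ associated with an adjoint pair of operators, the function $M_B$ carries less information. Brown, Hinchcliffe, Marletta, Naboko and Wood \cite{BHMNW} compared it with the resolvent of $A_B$ bordered by projections onto two subspaces, now called the detectable subspaces. They proved that analyticity of $M_B$ at $\lambda_0$ passes to certain finite-dimensional compressions of the resolvent \cite[Theorem 3.5]{BHMNW}. It passes to the full bordered resolvent if $\lambda_0$ is isolated in the spectrum and the resolvent set has finitely many components \cite[Theorem 3.6]{BHMNW}. The detectable subspaces were studied further in \cite{BMNW14,BMNW19}. Related results assume unique continuation \cite{BMNW08}, or that $\lambda_0$ lies in the resolvent set of another extension \cite{MM02}. In the opposite direction, the $M$-function of a simple pair determines the operator only up to weak similarity \cite{MM99}, and this need not preserve the spectrum; see \cite{HMM}.

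In this paper we find the exact extent of \cite[Theorem 3.6]{BHMNW}. Let $m$ be any analytic operator function on any non-empty open set $\Omega$, and let $m$ be analytic at $\lambda_0\in\partial\Omega$. Our main result, Theorem \ref{thm:main}, states that the bordered resolvent is analytic at $\lambda_0$ for \emph{all} boundary triples with $\rho(A_B)=\Omega$ and $M_B=m$ if and only if $m$ satisfies an inequality which we call rigidity at $\lambda_0$. When one boundary space is finite-dimensional, rigidity means that $m$ continues meromorphically across the component of $\sigma(A_B)\cup\{\infty\}$ containing $\lambda_0$. No assumption is made on $\Omega$ or on the growth of the resolvent. In particular, the theorem of \cite{BHMNW} holds for all totally disconnected spectra, and it fails at every boundary point of every non-trivial spectral component (Corollary \ref{cor:top}). Theorem \ref{thm:simple} then describes all the spectra which a simple triple with a given $M$-function can have. These results concern what follows from $\rho(A_B)$ and $M_B$ alone; for special operators, such as selfadjoint ones, more is true.

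We should mention the connections with systems theory. That $M_B$ is a transfer function was shown in \cite{MM02}. Comparing the spectrum of a realization with the singularities of its transfer function is the problem of spectral minimality; for this, and for shift realizations built from Hankel operators, see \cite{BBF,Helton}. Realizations of arbitrary analytic functions by difference quotients in weighted spaces go back to Mitiagin \cite{Mit} and den Boer \cite{dB}. Hansmann \cite{Hansmann} recently used them to realize any scalar function with a prescribed resolvent set, without requiring minimality. We use the same kind of space. The additional task here is to make the prescribed spectrum appear in the detectable part of the operator. Spectral components play a comparable role in Herrero's theorem on quasisimilar operators \cite{Herrero}.

\section{Background on boundary triples and realizations}\label{sec:2}
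Let $A$, $\At$ be closed, densely defined operators in a Hilbert space $H$ with $A\subseteq\At^*$. A boundary triple \cite{LS} consists of Hilbert spaces $\cH$, $\cK$ and graph-bounded surjections
\[ (\Gamma_1,\Gamma_2):D(\At^*)\to\cH\times\cK,\qquad (\Gt_1,\Gt_2):D(A^*)\to\cK\times\cH, \]
with kernels $D(A)$ and $D(\At)$, such that
\begin{equation}\label{green}
(\At^*u,v)-(u,A^*v)=(\Gamma_1u,\Gt_2v)-(\Gamma_2u,\Gt_1v).
\end{equation}
We take $\cH$ and $\cK$ to be non-zero and separable. (Separability is not used in Section \ref{sec:3}.)

For $B\in\cL(\cK,\cH)$ let $A_B=\At^*|_{\ker(\Gamma_1-B\Gamma_2)}$, and assume $\rho(A_B)\ne\emptyset$. Its adjoint is $A^*|_{\ker(\Gt_1-B^*\Gt_2)}$ \cite{BMNW08}. For $\lambda\in\rho(A_B)$ the solution operators
\[ S_\lambda=\bigl((\Gamma_1-B\Gamma_2)|_{\ker(\At^*-\lambda)}\bigr)^{-1},\qquad
\tilde S_{\bar\lambda}=\bigl((\Gt_1-B^*\Gt_2)|_{\ker(A^*-\bar\lambda)}\bigr)^{-1} \]
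are bounded, and the $M$-function is $M_B(\lambda)=\Gamma_2S_\lambda$. By \cite[Corollary 2.5]{BHMNW} and \eqref{green} respectively,
\begin{equation}\label{basic}
S_\lambda=S_\mu+(\lambda-\mu)(A_B-\lambda)^{-1}S_\mu,\qquad \tilde S_{\bar\lambda}^*=-\Gamma_2(A_B-\lambda)^{-1}.
\end{equation}
Put $\Tc=\Span_{\lambda\in\rho(A_B)}\Ran S_\lambda$ and $\tilde\Tc=\Span_{\lambda\in\rho(A_B)}\Ran\tilde S_{\bar\lambda}$. The \emph{bordered resolvent} is
\[ \cR(\lambda)=P_{\overline{\tilde\Tc}}\,(A_B-\lambda)^{-1}P_{\overline{\Tc}}. \]
The triple is \emph{simple} (for the given $B$) if $\Tc$ and $\tilde\Tc$ are dense. The spaces $\Sc$, $\tilde\Sc$ of \cite{BHMNW} equal $(A_B-\mu)^{-1}\Tc$ and $(A_B^*-\bar\mu)^{-1}\tilde\Tc$. They lie in the closures of $\Tc$ and $\tilde\Tc$, so analyticity of $\cR$ implies that of the resolvent bordered by their closures.

A function $F$ on an open set $\Omega$ is \emph{analytic at} $\lambda_0\in\overline\Omega$ if, for some disc $D$ centred at $\lambda_0$, it agrees on $D\cap\Omega$ with a function analytic in $D$.

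From now on $\Omega\subseteq\Cc$ is open, $\mu\in\Omega$ is fixed, and $m:\Omega\to\cL(\cH,\cK)$ is analytic. We use the variable $z=(\lambda-\mu)^{-1}$ and put
\[ \Delta=\{(\lambda-\mu)^{-1}:\lambda\in\Cc\setminus\Omega\}\cup\{0\},\qquad G(z)=m(\mu+1/z)-m(\mu). \]
Thus $\Delta$ is compact, and $G$ is analytic on $\hat\Cc\setminus\Delta$ with $G(\infty)=0$. Throughout, $z_0$ corresponds to $\lambda_0$.

\begin{defn}
A \emph{realization} of $G$ consists of bounded operators $W:H\to H$, $\gamma:\cH\to H$ and $c:H\to\cK$ such that $\sigma(W)\subseteq\Delta$ and $G(z)=c(z-W)^{-1}\gamma$ for $z\notin\Delta$. Let $X$ and $\Xt$ be the closed spans, over $z\notin\Delta$, of the ranges of $(z-W)^{-1}\gamma$ and of $(\bar z-W^*)^{-1}c^*$. The realization is \emph{minimal} if $X=\Xt=H$. It is \emph{proper} if $\gamma$ and $c$ have closed range and the maps
\[ (x,f)\mapsto Wx+\gamma f,\qquad (y,g)\mapsto W^*y+c^*g \]
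are injective.
\end{defn}

\begin{lem}\label{lem:dict}
If a boundary triple has $\rho(A_B)=\Omega$ and $M_B=m$, then
\[ W=(A_B-\mu)^{-1},\qquad \gamma=S_\mu,\qquad c=\Gamma_2W \]
is a proper realization with $\sigma(W)\cup\{0\}=\Delta$, $X=\overline\Tc$, $\Xt=\overline{\tilde\Tc}$ and
\begin{equation}\label{mob}
(A_B-\lambda)^{-1}=z^2(z-W)^{-1}-z .
\end{equation}
Every proper realization with $\sigma(W)\cup\{0\}=\Delta$ arises in this way, with $B=0$.
\end{lem}

\begin{proof}
We have $(A_B-\lambda)^{-1}=zW(z-W)^{-1}$, which is \eqref{mob}. By \eqref{basic},
\[ S_\lambda=z(z-W)^{-1}\gamma,\quad \tilde S_{\bar\lambda}^*=-zc(z-W)^{-1},\quad M_B(\lambda)-M_B(\mu)=c(z-W)^{-1}\gamma. \]
The operators $\gamma$ and $c^*=-\tilde S_{\bar\mu}$ are injective. Their ranges $\ker(\At^*-\mu)$ and $\ker(A^*-\bar\mu)$ are closed and meet $D(A_B)$ and $D(A_B^*)$, respectively, only in $0$. This proves the first part.

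Conversely, define closed operators $A=\mu+W^{-1}$ on $W\ker c$ and $\At=\bar\mu+(W^*)^{-1}$ on $W^*\ker\gamma^*$. The identity $(x,v)=(Wx,y)$ holds for all $x\in\ker c$ if and only if $v-W^*y\in\Ran c^*$. Taking $v=0$ shows that $A$ is densely defined. It then follows that $D(A^*)$ consists of the vectors $v=W^*y+c^*g$, with $(A^*-\bar\mu)v=y$. Similarly $\At$ is densely defined, and $D(\At^*)$ consists of the vectors $u=Wx+\gamma f$, with $(\At^*-\mu)u=x$. Put
\[ \Gamma_1u=f,\quad \Gamma_2u=cx+m(\mu)f,\quad \Gt_1v=-g,\quad \Gt_2v=-\gamma^*y-m(\mu)^*g . \]
Both sides of \eqref{green} equal $(cx,g)-(f,\gamma^*y)$. Since $\gamma$ and $c^*$ are bounded below, the two pairs of boundary maps are graph-bounded and surjective. Their kernels are $D(A)$ and $D(\At)$. Finally $A_0=\mu+W^{-1}$, $S_\mu=\gamma$, $\Gamma_2W=c$ and $M_0(\mu)=m(\mu)$.
\end{proof}

For a Hilbert space $Y$, let $\cO(Y)$ denote the germs of $Y$-valued functions analytic near $\Delta$; their variable is written $w$. Let $\cO_0(Y)$ denote the functions analytic on $\hat\Cc\setminus\Delta$ and zero at $\infty$, with locally uniform convergence. We write
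\[ |F|_L=\max_L\|F\|,\qquad F_\infty=\lim_{z\to\infty}zF(z),\qquad k_z(w)=(z-w)^{-1}. \]
Fix compact sets $L_n\subseteq\operatorname{int}L_{n+1}$ exhausting $\hat\Cc\setminus\Delta$, with $\infty\in\operatorname{int}L_1$. Note that if $U_0$ is a component of an open set $U$ with $\Delta\subseteq U\subseteq\Cc$, then $U_0\cap\Delta$ is compact and so $U_0\setminus\Delta\neq\emptyset$.

For $u$ analytic in $U\setminus\Delta$, put $(\Pi u)(z)=\frac1{2\pi i}\oint k_zu\,dw$. The cycle lies in $U\setminus\Delta$ and has index $1$ on $\Delta$ and index $0$ at $z$ and outside $U$. By Cauchy's formula, $\Pi u\in\cO_0$ and $u-\Pi u$ extends analytically to $U$. For a germ $\varphi$ we have $\Pi(\varphi\Pi u)=\Pi(\varphi u)$, and $F\mapsto\Pi(\varphi F)$ is continuous on $\cO_0$.

For columns $a\in\cO(\cH)$ and rows $b\in\cO(\cK^*)$, define the Hankel operators and the Hankel form of $G$ by
\[ \Phi a=\Pi(Ga),\qquad \Psi b=\Pi(bG),\qquad \beta(a,b)=\frac1{2\pi i}\oint bGa\,dw. \]
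Put also
\begin{equation}\label{F}
F_{a,b}=\Pi(bGa)=\Pi(b\,\Phi a)=\Pi((\Psi b)a),\quad\text{so that}\quad F_{a,b}(z)=\beta(k_za,b).
\end{equation}
These objects depend only on $\Delta$ and $G$. Given a realization, let
\[ x_a=\frac1{2\pi i}\oint(w-W)^{-1}\gamma a(w)\,dw,\qquad y_b=\frac1{2\pi i}\oint b(w)c(w-W)^{-1}dw . \]
The resolvent identity gives, as in the Riesz calculus, $x_{\varphi a}=\varphi(W)x_a$, $y_{\varphi b}=y_b\varphi(W)$, $\beta(a,b)=y_b(x_a)$ and
\begin{equation}\label{real}
\begin{gathered}
\Phi a(z)=c(z-W)^{-1}x_a,\qquad \Psi b(z)=y_b(z-W)^{-1}\gamma,\\
F_{a,b}(z)=y_b\bigl((z-W)^{-1}x_a\bigr).
\end{gathered}
\end{equation}
The vectors $x_a$ form a dense subspace of $X$, and the vectors representing the functionals $y_b$ form a dense subspace of $\Xt$. Each statement below has a \emph{transposed} version, obtained by exchanging $(a,\Phi,W,\gamma)$ and $(b,\Psi,W^*,c^*)$.

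\section{Where does the $M$-function control the bordered resolvent?}\label{sec:3}

\begin{defn}
We say that $G$ is \emph{rigid} at $z_0\in\Delta$, and that $m$ is rigid at $\lambda_0$, if there are a germ $\varphi\in\cO(\Cc)$ not identically zero near $z_0$, a compact set $L\subseteq\hat\Cc\setminus\Delta$ and a constant $C$ such that
\begin{equation}\label{rigid}
|\beta(\varphi a,b)|\le C\,|\Phi a|_L\,|\Psi b|_L\qquad\text{for all }a\in\cO(\cH),\ b\in\cO(\cK^*).
\end{equation}
We say that $G$ \emph{continues meromorphically across} a subset of $\Delta$ if, on some open neighbourhood $U$ of that subset, there is a meromorphic operator function, with poles of finite order, which equals $G$ on $U\setminus\Delta$. The same phrase is used for $m$ on the Riemann sphere.
\end{defn}

\begin{prop}\label{prop:mero}
If $G$ continues meromorphically across the component of $\Delta$ containing $z_0$, then $G$ is rigid at $z_0$. The converse holds if $\cH$ or $\cK$ is finite-dimensional.
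\end{prop}

\begin{proof}
A component of a compact set is the intersection of the relatively open and closed sets containing it. Hence one such set $\Delta_0$ lies in the domain of the continuation. Let $\chi$ be the germ equal to $1$ near $\Delta_0$ and to $0$ near $\Delta\setminus\Delta_0$. Let $q$ be the monic polynomial whose zeros are the poles in $\Delta_0$, with their orders. Then $q\chi G$ continues analytically across $\Delta$, so
\begin{equation}\label{kill}
\beta(q\chi a,b)=0\qquad\text{for all }a,b,
\end{equation}
and \eqref{rigid} holds with $\varphi=q\chi$.

For the converse we may, after transposing, assume that $\cH$ has a finite basis $(e_i)$. Enlarge $L$ so that $U=\Cc\setminus L$ is bounded and $\varphi$ is analytic in $U$. Let $U_0$ be the component of $U$ containing $z_0$, and choose $\zeta\in U_0\setminus\Delta$ with $\varphi(\zeta)\ne0$. By \eqref{rigid} and the Hahn--Banach theorem there are $\cH$-valued measures $\nu_i$ on $L$ such that, for all $b$,
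\[ \beta(\varphi k_\zeta e_i,b)=\int_L\Psi b\,d\nu_i=\beta(a_i,b),\qquad\text{where } a_i=\int_Lk_z\,d\nu_i(z). \]
The matrix $Q$ with columns $\varphi e_i-(\zeta-w)a_i$ is analytic in $U$ and satisfies $\Pi(GQ)=0$. Thus $GQ$ extends analytically to $U$. Since $Q(\zeta)=\varphi(\zeta)I$, the function $(GQ)Q^{-1}$ is a meromorphic continuation of $G$ to $U_0$.
\end{proof}

\begin{thm}\label{thm:pos}
Suppose that $M_B$ is rigid at $\lambda_0\in\partial\rho(A_B)$, and let $k\ge0$ be an integer. Then $(\lambda-\lambda_0)^k\cR(\lambda)$ is analytic at $\lambda_0$ if and only if $(\lambda-\lambda_0)^kM_B(\lambda)$ is.
\end{thm}

\begin{proof}
By Lemma \ref{lem:dict} we may replace $\cR$ by $R(z)=P_{\Xt}(z-W)^{-1}P_X$ and $M_B$ by $G$. Since $G=cR\gamma$, one implication is clear.

For the other, choose a disc $D$ centred at $z_0$ and disjoint from $L$, to which $(z-z_0)^kG$ continues analytically, and in which $\varphi$ is analytic with no zero except possibly $z_0$. Since $u-\Pi u$ is analytic near $\Delta$, each of $\Phi a$, $\Psi b$ and $F_{a,b}$ continues to $D$ with at most a pole of order $k$ at $z_0$. We estimate these continuations on a circle $\Sigma\subseteq D$ centred at $z_0$. All constants are independent of $a$ and $b$.

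Fix $b$. By \eqref{rigid} there is a functional $\ell$ on $C(L,\cK)$, of norm at most $C|\Psi b|_L$, such that $\ell(\Phi a)=\beta(\varphi a,b)$ for all $a$. Applying this to $k_za$ gives
\[ F_{\varphi a,b}(z)=\ell\Bigl(\zeta\mapsto\frac{\Phi a(\zeta)-\Phi a(z)}{z-\zeta}\Bigr) \]
for $z$ in the non-empty open set $D\setminus\Delta$, and hence for all $z\in D\setminus\{z_0\}$. This and the transposed argument show that, on $\Sigma$,
\begin{align}
|F_{\varphi a,b}(z)|&\le C|\Psi b|_L\bigl(|\Phi a|_L+\|\Phi a(z)\|\bigr),\label{e1}\\
|F_{\varphi a,b}(z)|&\le C|\Phi a|_L\bigl(|\Psi b|_L+\|\Psi b(z)\|\bigr).\label{e2}
\end{align}
In \eqref{e2} let $b$ be a constant row of norm one. Then $\Psi b=bG$ and $F_{\varphi a,b}=b\,\Phi(\varphi a)$, so $\|\Phi(\varphi a)(z)\|\le C|\Phi a|_L$ on $\Sigma$. Now \eqref{e1}, with $\varphi a$ in place of $a$, and \eqref{real} give
\[ |F_{\varphi^2a,b}(z)|\le C\|x_a\|\,\|y_b\|,\qquad z\in\Sigma. \]
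With $\psi_z(w)=(\varphi(z)^2-\varphi(w)^2)/(z-w)$ we have
\[ \varphi(z)^2F_{a,b}(z)=F_{\varphi^2a,b}(z)+y_b(\psi_z(W)x_a), \]
first on $D\setminus\Delta$ and then by continuation, because $\psi_z(W)$ is analytic in $z\in D$. As $\varphi$ has no zero on $\Sigma$, the maximum principle yields
\[ |(z-z_0)^kF_{a,b}(z)|\le C\|x_a\|\,\|y_b\|\qquad\text{inside }\Sigma. \]
These forms in $(x_a,y_b)$ are densely defined, uniformly bounded and analytic in $z$. They therefore define an analytic operator function inside $\Sigma$, and by \eqref{real} it continues $(z-z_0)^kR(z)$.
\end{proof}

\section{What can happen at the remaining points?}\label{sec:4}
We now show that rigidity is necessary. Call a sequence $(a_n,b_n)$ \emph{null} if $\Phi a_n\to0$ and $\Psi b_n\to0$ in $\cO_0$. Put $\kappa_\zeta(z)=(z-\zeta)^{-1}$. At a non-rigid point we first find a null sequence which imitates a pair of eigenvectors. We then construct a Hilbert space in which a subsequence of it is bounded.

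\begin{lem}\label{lem:null}
If $G$ is not rigid at $z_0\in\Delta\setminus\{0\}$, then there is a null sequence with $F_{a_n,b_n}\to\kappa_{z_0}$, in which $a_n$ and $b_n$ are divisible by $w^n$.
\end{lem}

\begin{proof}
Multiplying all $a_n$ and $b_n$ by a fixed power of $w/z_0$ preserves the three limits. The divisibility can therefore be obtained afterwards by a diagonal choice.

Suppose there is no null sequence with $F_{a_n,b_n}\to\kappa_{z_0}$. Then there are $L=L_{n_0}$ and $\eps>0$ such that
\begin{equation}\label{far}
\max\bigl(|\Phi a|_L,\ |\Psi b|_L,\ |F_{a,b}-\kappa_{z_0}|_L\bigr)\ge2\eps\qquad\text{for all }a,b.
\end{equation}
Let $U_0$ be the component of $\Cc\setminus L$ containing $z_0$, and let $\chi\in\cO(\Cc)$ be its characteristic function. Let $\mathcal P$ be the set of functions $\varphi=\int_Lk_z\,d\nu(z)$, where $\nu$ is a complex measure with $\|\nu\|\le1$, which satisfy $|\varphi(z_0)|\ge\eps$. This family is locally bounded in $U_0$, and none of its limit functions vanishes identically there. By Hurwitz's theorem there is $d$ such that each $\varphi\in\mathcal P$ has at most $d$ zeros in $\Delta\cap U_0$, counted with multiplicity.

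To a null sequence $s=(a_n,b_n)$ we attach the ideal
\[ J(s)=\{q\in\Cc[w]:F_{q\chi a_n,b_n}\to0\}. \]

\emph{Claim. Any null sequences $s_1,\dots,s_r$ have subsequences whose ideals contain a common non-zero polynomial of degree at most $d$.}

Let $\mathcal B_n$ be the absolutely convex hull of $\{nk_\zeta:\zeta\in L_n\}$. Its members are uniformly bounded on a fixed neighbourhood of $\Delta$. Choose pairs $(a_n,b_n)$ from $s_1,\dots,s_r$ in rotation. By \eqref{F}, each can be taken so far along its sequence that
\[ |\Phi(\psi a_n)|_L,\quad|\Psi b_n|_L,\quad|F_{\psi a_n,b_j}|_L,\quad|F_{\psi'a_j,b_n}|_L\ \le\ \eps4^{-n} \]
for all $j<n$, $\psi\in\mathcal B_n$ and $\psi'\in\mathcal B_j$. Given $\psi_n\in\mathcal B_n$, put $a=\sum_{n\le N}\psi_na_n$ and $b=\sum_{n\le N}b_n$. Then $|\Phi a|_L<\eps$, $|\Psi b|_L<\eps$ and
\[ \Bigl|F_{a,b}-\sum_{n\le N}F_{\psi_na_n,b_n}\Bigr|_L\le\sum_n2(n-1)\eps4^{-n}<\eps. \]
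By \eqref{far}, the absolutely convex set of all finite sums $\sum F_{\psi_na_n,b_n}$ is at distance at least $\eps$ from $\kappa_{z_0}$ in $C(L)$. Hence there is a measure $\nu$ of norm one with $|\int\kappa_{z_0}d\nu|\ge\eps+|\int F\,d\nu|$ for all $F$ in this set.

For $\varphi=\int k_z\,d\nu(z)$ we have $\int\kappa_{z_0}d\nu=\varphi(z_0)$ and $\int F_{a,b}\,d\nu=\beta(\varphi a,b)$. Thus $\varphi\in\mathcal P$. Taking $\psi_n=nk_\zeta$ and all other $\psi_j$ zero gives
\[ |F_{\varphi a_n,b_n}|_{L_n}\le|\varphi(z_0)|/n. \]
Let $q$ be the monic polynomial with the same zeros as $\varphi$ in $\Delta\cap U_0$ and no others. Then $q\chi$ is a multiple of $\varphi$ in $\cO(\Cc)$, so $F_{q\chi a_n,b_n}\to0$. This proves the claim.

Passing to a subsequence can only enlarge $J(s)$. Since $\Cc[w]$ is Noetherian, every null sequence has a subsequence whose ideal cannot be enlarged in this way; call it \emph{stable}. Let $q\ne0$ be a polynomial. As \eqref{rigid} fails for $\varphi=q\chi$, $L=L_n$ and $C=n^2$, rescaling gives $a_n,b_n$ with
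\[ \beta(q\chi a_n,b_n)=1,\qquad |\Phi a_n|_{L_n}\le1/n,\qquad|\Psi b_n|_{L_n}\le1/n. \]
Since $\beta(a,b)=(F_{a,b})_\infty$, there is therefore a stable null sequence $s$ with $q\notin J(s)$.

Start with $q_0=1$. Given $q_r\neq0$, choose a stable $s_{r+1}$ with $q_r\notin J(s_{r+1})$, and let $q_{r+1}$ generate $J(s_1)\cap\dots\cap J(s_{r+1})$. By the claim and stability, $q_{r+1}\ne0$ and $\deg q_{r+1}\le d$. But $q_{r+1}$ is a proper multiple of $q_r$ for every $r$, which is a contradiction.
\end{proof}

Call $G$ \emph{nondegenerate} if $\Phi a=0$ implies that $a$ vanishes near $0$, and $\Psi b=0$ implies that $b$ vanishes near $0$.

\begin{prop}\label{prop:build}
Let $G$ be nondegenerate and let $Z\subseteq\Delta\setminus\{0\}$ be at most countable. For each $\zeta\in Z$ let $s_\zeta=(a_n,b_n)$ be a null sequence with $a_n(0)=0$, $b_n(0)=0$ and $F_{a_n,b_n}\to\kappa_\zeta$. Then $G$ has a minimal proper realization with $Z\subseteq\sigma(W)$, in which $\|x_{a_n}\|,\|y_{b_n}\|\le C$ along a subsequence of each $s_\zeta$. The constant $C$ is independent of $\zeta$.
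\end{prop}

\begin{proof}
\emph{Step 1: approximation.} We show that for $f\in\cH$ and $g\in\cK$ the functions $\Phi f$ and $g/z$ lie in the closure of $\{\Phi(wa):a\in\cO(\cH)\}$.

A continuous functional on $\cO_0(\cK)$ is given by integration against an $L^2$ function on some $L_n$. Inserting $F=\Pi F$ puts it in the form $F\mapsto\frac1{2\pi i}\oint bF\,dw$ with $b\in\cO(\cK^*)$. Its values at $\Phi a$ and $g/z$ are $\beta(a,b)$ and $b(0)g$. Suppose it annihilates every $\Phi(wa)$. Then $\Psi(wb)=0$, so $b$ vanishes on the component of its domain containing $0$. Hence $b(0)g=0$. Moreover $b=\eta wb$ for some $\eta\in\cO(\Cc)$, so $\beta(f,b)=\beta(w\eta f,b)=0$. The Hahn--Banach theorem gives the assertion.

\emph{Step 2: choice of a sequence.} Let $f$ and $g$ run through fixed orthonormal bases of $\cH$ and $\cK$, and let $f^*$, $g^*$ be the corresponding rows. We choose pairs $(a_j,b_j)$, $j\ge1$, each of one of the following types.
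\begin{itemize}
\item[(I$_g$)] $b_j=0$ and $a_j(0)=0$, with $\Phi a_j$ close to $g/z$.
\item[(II$_g$)] $b_j=0$ and $a_j=jwa_j'$, with $\Phi a_j'$ close to $g/z$.
\item[(III$_f$)] $b_j=0$ and $a_j=j(f-wa_j')$, with $\Phi(wa_j')$ close to $\Phi f$.
\item[(IV$_\zeta$)] $(a_j,b_j)$ is a term far along $s_\zeta$.
\end{itemize}
We also use the transposed types (I$'_f$), (II$'_f$), (III$'_g$), in which $a_j=0$. Fix a schedule in which each (I$_g$) and each (I$'_f$) occurs once and every other type occurs infinitely often. We require that (I$_g$) precede all occurrences of (III$'_g$), and that (I$'_f$) precede all occurrences of (III$_f$).

Put $\alpha_j=g/z$ at type (I$_g$), $\tilde\alpha_j=f^*/z$ at type (I$'_f$), and $\theta_j=\kappa_\zeta$ at type (IV$_\zeta$). In all other cases let these functions be zero. We can choose the pairs inductively so that the functions
\begin{equation}\label{errors}
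\Phi a_j-\alpha_j,\quad\Psi b_j-\tilde\alpha_j,\quad F_{a_j,b_j}-\theta_j,\quad F_{a_j,b_l},\quad F_{a_l,b_j}\qquad(l<j)
\end{equation}
are bounded by $2^{-j}$ on $L_j$. We impose the same bound on $\Phi a_j'-g/z$ at type (II$_g$) and on $\Psi b_j'-f^*/z$ at type (II$'_f$).

To see that this is possible, fix $j$. By Step 1, its transpose and the identity $\Pi(w\cdot g/w)=0$, the first three functions in \eqref{errors} can be made to tend to zero. By \eqref{F}, $F_{a_j,b_l}$ then tends to $\Pi(b_l\alpha_j)$. This limit is zero except possibly at type (I$_g$), where it is $b_l(0)g/z$. By the schedule, $b_l(0)$ is then zero or a multiple of a different basis row, so the limit is again zero. The function $F_{a_l,b_j}$ is treated in the same way.

\emph{Step 3: the space.} Let $e(z)$ be the sum of the squared norms at $z$ of all the functions \eqref{errors}, over all $j$ and $l<j$. It is bounded on each $L_n$. Choose a weight $\omega$, equal to a positive constant on $L_1$ and on each $L_{n+1}\setminus L_n$, such that
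\[ \int_{\hat\Cc\setminus\Delta}\bigl(1+e(z)+\|G(z)\|^2+\dist(z,\Delta)^{-2}\bigr)\,\omega\,dS<\infty, \]
where $dS$ is spherical area. Let $\mathfrak B$ be the Hilbert space of all $F\in\cO_0(\cK\oplus\ell^2)$ with $\|F\|^2=\int\|F(z)\|^2\omega\,dS<\infty$. The mean value property gives $|F|_{L_n}\le C_n\|F\|$.

On $\mathfrak B$ consider the operators
\[ F\mapsto\Pi(wF)=zF(z)-F_\infty,\qquad F\mapsto\Pi(k_\xi F)=\frac{F(z)-F(\xi)}{\xi-z}\quad(\xi\in\Cc\setminus\Delta). \]
They are bounded: for large $n$ the image of $F$ is at most $C|F|_{L_{n+1}}$ on $L_n$, and at most $C(\|F(z)\|+|F|_{L_n})$ elsewhere. If $W$ denotes the first, then the second is $(\xi-W)^{-1}$, and $((\xi-W)^{-1}F)_\infty=F(\xi)$. Let $cF$ be the $\cK$-component of $F_\infty$, and for $h\in\cH$ put
\[ \gamma h=\bigl(Gh,\ ((\Psi b_j)h)_j\bigr). \]
The map $h\mapsto(\tilde\alpha_jh)_j$ is a non-zero multiple of an isometry. The map $h\mapsto((\Psi b_j-\tilde\alpha_j)h)_j$ is Hilbert--Schmidt, because $\int e\,\omega\,dS<\infty$. Hence $\gamma:\cH\to\mathfrak B$ is bounded and has closed range.

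Let $H$ be the closed span of the ranges of $(\xi-W)^{-1}\gamma$, $\xi\notin\Delta$. It contains $\Ran\gamma$ and is invariant under $W$ and these resolvents. Restricting $W$ and $c$ to $H$ gives a realization of $G$ with $X=H$. The formula for the resolvent yields
\[ x_a=\bigl(\Phi a,\ (F_{a,b_j})_j\bigr). \]
By \eqref{real} and density, every $x\in H$ therefore satisfies
\[ x(z)=\bigl(c(z-W)^{-1}x,\ (y_{k_zb_j}(x))_j\bigr). \]
So $x\perp\Xt$ implies $x=0$, and the realization is minimal. Also $y_{b_j}(x)$ is a coordinate of $x_\infty$, so the $y_{b_j}$ are uniformly bounded. With $(\delta_j)$ the standard basis of $\ell^2$,
\begin{equation}\label{xj}
x_{a_j}=(\alpha_j,\theta_j\delta_j)+r_j,\qquad\sum_j\|r_j\|^2\le\int e\,\omega\,dS<\infty.
\end{equation}
Since $\|\alpha_j(z)\|$ and $|\theta_j(z)|$ are at most $\dist(z,\Delta)^{-1}$, the $x_{a_j}$ are uniformly bounded too. The vectors $(0,\kappa_\zeta\delta_j)\in\mathfrak B$ all have the same norm and are eigenvectors with eigenvalue $\zeta$. By \eqref{xj} at type (IV$_\zeta$), $\zeta$ is an approximate eigenvalue of $W$ in $H$.

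\emph{Step 4: the realization is proper.} At type (III$_f$) the vectors $x_{a_j}=j(\gamma f-Wx_{a_j'})$ are bounded, so $\gamma f\in\overline{\Ran W}$. As $X=H$, the range of $W$ is dense and $W^*$ is injective.

At type (II$_g$) we have $Wx_{a_j'}=x_{a_j}/j\to0$ and $cx_{a_j'}=(\Phi a_j')_\infty\to g$. If $W^*y+c^*g_0=0$, pairing with $x_{a_j'}$ gives $(g_0,g)=0$ for every basis vector $g$. Thus $g_0=0$, and then $y=0$. The transposed arguments show that $Wx+\gamma f_0=0$ implies $f_0=0$ and $x=0$.

Finally, put $Vg=x_{a_j}$, where $j$ is the step of type (I$_g$). By \eqref{xj}, $V$ extends to a bounded operator $\cK\to H$, and $cV-I$ is Hilbert--Schmidt. So $\Ran c$ contains a closed subspace of finite codimension, and is closed.
\end{proof}

Nondegeneracy can be dispensed with if minimality is not required.

\begin{thm}\label{thm:neg}
For every $\Omega$ and $m$ there is a boundary triple with $\rho(A_0)=\Omega$ and $M_0=m$ such that
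\[ \liminf_{\Omega\ni\lambda\to\lambda_0}|\lambda-\lambda_0|\,\|\cR(\lambda)\|>0 \]
at every $\lambda_0\in\partial\Omega$ at which $m$ is not rigid. The same holds with $\Sc,\tilde\Sc$ in place of $\Tc,\tilde\Tc$.
\end{thm}

\begin{proof}
Let $Z=\{\zeta_1,\zeta_2,\dots\}$, possibly finite or empty, be a dense subset of the non-rigid points of $\Delta\setminus\{0\}$. Let $(a^i_n,b^i_n)$ be the sequence given by Lemma \ref{lem:null} at $\zeta_i$. Choose $0<\eps_k\le1/k!$ so that
\[ \eps_k\bigl(|\Pi(w^{-k}a_n^i)|_{L_k}+|\Pi(w^{-k}b_n^i)|_{L_k}\bigr)\le2^{-k}\qquad(i,n\le k). \]
The function $h(w)=\sum_{k\ge1}\eps_kw^{-k}$ has an essential singularity at $0$ and no other singularity. By divisibility, the terms with $k\le n$ contribute nothing to $\Pi(ha_n^i)$ or $\Pi(hb_n^i)$. So for $n\ge i$ both functions are bounded by $2^{-n}$ on $L_n$. Consequently the sequences $((a_n^i,0),(b_n^i,0))$ are null for
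\[ \hat G=\begin{pmatrix}G&hI_{\cK}\\ hI_{\cH}&0\end{pmatrix}:\cH\oplus\cK\to\cK\oplus\cH, \]
and their functions $F_{a,b}$ are unchanged.

The function $\hat G$ is nondegenerate. Indeed, suppose that $(Ga+ha',ha)$ extends analytically across $\Delta$. Let $U_0$ be the component containing $0$ of a common domain of $a$ and $a'$. By the identity theorem, $ha$ has a removable singularity at $0$, which forces $a=0$ on $U_0$. The same argument then gives $a'=0$ on $U_0$. Rows are treated likewise.

Apply Proposition \ref{prop:build} to $\hat G$. Restrict its $\gamma$ to $\cH$ and take the $\cK$-component of its $c$. This gives a proper realization of $G$. Add to $W$, as an orthogonal summand, a diagonal operator whose eigenvalues form a dense subset of $\Delta\setminus\{0\}$, and extend $\gamma$ and $c$ by zero. The realization remains proper, $X$ and $\Xt$ are unchanged, and now $\sigma(W)\cup\{0\}=\Delta$. Lemma \ref{lem:dict} supplies the triple.

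Let $n\to\infty$ in \eqref{real} along the bounded subsequences. We obtain
\[ \|P_{\Xt}(z-W)^{-1}P_X\|\ge C^{-2}|z-\zeta|^{-1}\qquad(z\notin\Delta) \]
for all $\zeta\in Z$, and hence for all $\zeta\in\overline Z$. The result follows from \eqref{mob}. Since $a_n^i$ and $b_n^i$ are divisible by $w$, the test vectors lie in $WX\subseteq\overline\Sc$ and $W^*\Xt\subseteq\overline{\tilde\Sc}$. This gives the last assertion.
\end{proof}

Theorems \ref{thm:pos} and \ref{thm:neg} and Proposition \ref{prop:mero} together prove our main result.

\begin{thm}\label{thm:main}
Let $\Omega\subseteq\Cc$ be open and non-empty, let $m:\Omega\to\cL(\cH,\cK)$ be analytic, and suppose that $m$ is analytic at $\lambda_0\in\partial\Omega$. The following are equivalent.
\begin{enumerate}
\item For every boundary triple and every $B$ with $\rho(A_B)=\Omega$ and $M_B=m$, the bordered resolvent is analytic at $\lambda_0$.
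\item The function $m$ is rigid at $\lambda_0$.
\end{enumerate}
They hold if $m$ continues meromorphically across the component of $\hat\Cc\setminus\Omega$ containing $\lambda_0$. If $\cH$ or $\cK$ is finite-dimensional, they hold only in that case. The bordering may be by the closures of $\Tc,\tilde\Tc$ or of $\Sc,\tilde\Sc$.
\end{thm}

\begin{cor}\label{cor:top}
Let $\sigma\subseteq\Cc$ be closed and let $\lambda_0\in\partial\sigma$. Analyticity of $M_B$ at $\lambda_0$ implies analyticity of $\cR$ there, for all triples with $\sigma(A_B)=\sigma$, if and only if $\{\lambda_0\}$ is a component of $\sigma\cup\{\infty\}$.
\end{cor}

\begin{proof}
If $\{\lambda_0\}$ is a component, a function analytic at $\lambda_0$ continues across it. Otherwise choose $z_1\ne z_0$ in the component of $\Delta$ containing $z_0$. The scalar function $G(z)=\exp(1/(z-z_1))-1$ is analytic at $z_0$ but does not continue meromorphically across that component. In both cases apply Theorem \ref{thm:main}.
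\end{proof}

\section{Which spectra are compatible with a given $M$-function?}
For a simple triple the bordered resolvent is the resolvent itself, and our results describe the spectrum. Call $z_0\in\Delta$ \emph{visible} if there is a sequence with $\Phi((w-z_0)a_n)\to0$ and $\Phi a_n\not\to0$, or a sequence with the transposed property. This depends only on $\Delta$ and $G$.

\begin{lem}\label{lem:vis}
Let $G$ be rigid at $z_0$. In any minimal realization, $z_0\in\sigma(W)$ if and only if $z_0$ is visible.
\end{lem}

\begin{proof}
Put $T=W-z_0$ and $(Ex)(z)=c(z-W)^{-1}x$. The map $E:H\to\cO_0(\cK)$ is continuous and injective, and $Ex_a=\Phi a$. By \eqref{rigid} and minimality,
\[ \|\varphi(W)x\|\le C|Ex|_L. \]
Write $\varphi=(w-z_0)^k\varphi_1$ with $\varphi_1(z_0)\ne0$, and $\varphi_1=\varphi_1(z_0)+(w-z_0)\eta$.

Suppose that $T$ is invertible and $ETx_n\to0$. Then $\varphi(W)Tx_n\to0$, so $\varphi_1(W)x_n\to0$. Hence
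\[ \varphi_1(z_0)Ex_n=E\varphi_1(W)x_n-\Pi(\eta ETx_n)\to0. \]
With the transposed argument, this shows that $z_0$ is not visible.

Conversely, suppose that $z_0$ is not visible. By density, $ETx_n\to0$ implies $Ex_n\to0$ for all sequences in $H$. So $T$ is injective, and likewise $T^*$ is. It remains to show that $T$ is bounded below. Let $Tx_n\to0$; then $Ex_n\to0$. As $T^k$ has dense range, there are $x_n'$ with $T^kx_n'-x_n\to0$. Then $ET^kx_n'\to0$, so $Ex_n'\to0$ and $\varphi(W)x_n'\to0$. Thus $\varphi_1(W)x_n\to0$, and
\[ \varphi_1(z_0)x_n=\varphi_1(W)x_n-\eta(W)Tx_n\to0. \qedhere \]
\end{proof}

\begin{thm}\label{thm:simple}
There is a simple boundary triple with $\rho(A_B)=\Omega$ and $M_B=m$ if and only if
\begin{enumerate}
\item $G$ is nondegenerate, and
\item every rigid point of $\Delta\setminus\{0\}$ is visible.
\end{enumerate}
If $\cH$ or $\cK$ is finite-dimensional, {\rm(2)} may be replaced by the following condition: every component of $\Delta$ across which $G$ continues meromorphically is a single point, and that point is a pole of $G$.
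\end{thm}

\begin{proof}
A simple triple gives a minimal proper realization with $\sigma(W)\cup\{0\}=\Delta$, so (2) follows from Lemma \ref{lem:vis}. If $\Phi a=0$, then $x_a=0$ by minimality. Were $a$ not zero near $0$, we could write $a=w^k(f+wa')$ with $f\ne0$. Then $W^k(\gamma f+Wx_{a'})=0$, which is impossible in a proper realization. This and the transposed argument give (1).

Now assume (1). Let $Z$ be a countable dense subset of the non-rigid points of $\Delta\setminus\{0\}$. Lemma \ref{lem:null} and Proposition \ref{prop:build} give a minimal proper realization whose spectrum contains all these points. By Lemma \ref{lem:vis}, (2) is equivalent to $\sigma(W)\cup\{0\}=\Delta$. When it holds, Lemma \ref{lem:dict} gives the required triple.

For the last statement we keep this realization. Suppose that (2) holds and that $G$ continues meromorphically across a component. Take $\Delta_0$, $q$ and $\chi$ as in \eqref{kill}. Then $q\chi(W)=0$ by minimality, and $0\notin\Delta_0$ by (1). Hence $\Delta_0\subseteq\sigma(W)$, and the spectral mapping theorem shows that $\Delta_0$ consists of zeros of $q$. So the component is a pole. Conversely, the stated condition and Proposition \ref{prop:mero} show that every rigid point is a pole of $G$. Such a point lies in $\sigma(W)$, and is therefore visible.
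\end{proof}

For scalar $G$, the equation $\Phi a=0$ says that $Ga$ is analytic across $\Delta$. So, using also \eqref{kill}, $G$ is degenerate exactly when it continues meromorphically across the component containing $0$. This gives the following.

\begin{cor}
A scalar function $m$ analytic on $\Omega$ is the $M$-function of a simple triple with resolvent set $\Omega$ if and only if the only components of $\hat\Cc\setminus\Omega$ across which $m$ continues meromorphically are poles of $m$ in $\Cc$.
\end{cor}

For instance, let $\sigma\ne\Cc$ be any closed set with $\sigma\cup\{\infty\}$ connected. Then every transcendental entire function is the $M$-function of a simple triple with spectrum $\sigma$.

\section{A first-order example with jumps}
An example in \cite[Section 4]{BHMNW} is intended to show that $\cR$ can be singular where $M_B$ is analytic. There, however, $\cK=\{0\}$, so that $\tilde\Tc=\{0\}$ and $\cR$ vanishes. The following modification has the intended property.

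In $L^2(0,\infty)$ let $A_0=d/dx$ with domain $H^1(0,\infty)$. This operator generates a contraction semigroup, and its spectrum is $\{\Re\lambda\le0\}$. Put
\[ u_\lambda(x)=\sum_{n>x}e^{-n^2}e^{\lambda(x-n)}. \]
Take $\mu=1$, $W=(A_0-1)^{-1}$, $\gamma1=u_1$, $ch=(Wh)(0)$ and $m(1)=u_1(0)$. The realization is proper, because $u_1\notin H^1$ and $c^*1=-e^{-x}\notin H^1_0=D(A_0^*)$. In the triple of Lemma \ref{lem:dict}, $\At^*$ is piecewise differentiation, with
\[ u(n-)-u(n+)=e^{-n^2}\Gamma_1u\quad(n\ge1),\qquad\Gamma_2u=u(0). \]
Thus $S_\lambda1=u_\lambda$, and
\[ M_0(\lambda)=\sum_{n\ge1}e^{-n^2-\lambda n} \]
is entire.

The space $\tilde\Tc$ is spanned by the functions $e^{-\bar\lambda x}$, $\Re\lambda>0$, and is dense. If $\bar h\perp\Tc$, then the Laplace transform of $t\mapsto\sum_{n>t}e^{-n^2}h(n-t)$ vanishes. Put $t=N-s$, with $N\ge1$ an integer and $0<s<1$. For almost every $s$, the entire function
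\[ \xi\mapsto\sum_{j\ge0}e^{-j^2}h(j+s)\xi^j \]
then vanishes at all the points $\xi=e^{-2N}$. Hence $h=0$. The triple is therefore simple, and $\cR(\lambda)=(A_0-\lambda)^{-1}$ is singular at every point of the imaginary axis.

\section{A multiplication operator example}
With infinite-dimensional boundary spaces, rigidity is strictly weaker than meromorphic continuation. Let $N$ be multiplication by $t$ in $\cH=\cK=L^2(1,2)$, and take
\[ \Delta=[0,3],\qquad G(z)=(z-N)^{-1}. \]
In the realization $(N,I,I)$ we have $x_a=(4-N)\Phi a(4)$ and $y_b=\Psi b(4)(4-N)$. So \eqref{rigid} holds with $\varphi=1$ and $L=\{4\}$, although $G$ does not continue meromorphically across $\Delta$. By Theorem \ref{thm:pos}, every triple with these data has a bordered resolvent which is analytic at the points corresponding to $(0,1)\cup(2,3]$.

In contrast, the single matrix element $(G(z)1,1)=\int_1^2(z-t)^{-1}dt$ is rigid nowhere on $\Delta$, by Proposition \ref{prop:mero}. By Theorem \ref{thm:simple} it comes from a simple triple with $\sigma(W)=[0,3]$.

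\end{document}
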